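\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\cW{{\mathcal W}}
\newcommand\fa{{\mathfrak a}}
\newcommand\Kc{\C(\!\{t\}\!)}
\newcommand\Kf{\C(\!(t)\!)}
\newcommand\alg{\mathrm{alg}}
\newcommand\trans{\mathrm{trans}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ac}{\overline{ac}}

\begin{document}

\title[Wilkie's conjecture over function fields]
{A short proof of Wilkie's conjecture for non-archimedean Pfaffian and
Noetherian functions}
\author{Claude}
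\date{Autonomous unpublished manuscript}

\begin{abstract}
  Binyamini, Cluckers and Novikov proved that the number of polynomial
  curves of degree less than $r$ on the transcendental part of a
  Pfaffian variety over $\Kc$, or of a Noetherian variety over
  $\C(t)$, is bounded by a polynomial in $r$ and the complexity. We
  give one short proof of both results, based on B\'ezout's theorem
  and linear algebra. It needs neither Weierstrass polydiscs nor the
  multiplicity theorems for Pfaffian and Noetherian deformations, and
  it covers Noetherian varieties over $\Kc$, a case left open in the
  original work. We also shorten the proof of the accompanying
  finiteness theorem for subanalytic sets over $\Kf$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Point counting over function fields}

The Pila--Wilkie theorem \cite{PW}, which grew out of the determinant
method of \cite{BP}, gives a subpolynomial bound for the number of
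rational points of bounded height on the transcendental part of a set
definable in an o-minimal structure. Versions over non-archimedean
local fields appear in \cite{CCL,CFL,BK}. Over $\Kf$ the points of
bounded height are the tuples of polynomials in $t$ of degree less
than $r$. Binyamini, Cluckers and Novikov \cite{BCN} showed that the
transcendental part of a subanalytic set contains finitely many of
them, and that no general bound on the growth in $r$ exists. A short
proof of the finiteness is given in Section~\ref{sec:finiteness},
which is not used in the rest of the paper.

\subsection{Wilkie's conjecture}

For sets defined by suitable differential equations one expects bounds
polynomial in the logarithm of the height. Over the reals this is
Wilkie's conjecture, proved in \cite{BN17} for restricted elementary
functions and in \cite{BNZ} for the real exponential field. The main
theorems of \cite{BCN}, Theorems~3 and~4 there, give such bounds for
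germs of Pfaffian varieties over the field $\Kc$ of convergent Laurent
series and of Noetherian varieties over $\C(t)$.

The proof in \cite{BCN}, the only one we know of, expands functions in
the Weierstrass polydiscs of \cite{BN17} in order to estimate
interpolation determinants. The degrees of the polydiscs are
controlled by two substantial theorems on isolated solutions of
degenerating systems of equations: one due to Gabrielov \cite{Gab95}
for Pfaffian functions, and one due to Binyamini and Novikov
\cite{BN15} for Noetherian functions. The second requires polynomial
dependence on $t$. For this reason the Noetherian case over $\Kc$ is
obtained in \cite{BCN} only conditionally on a conjecture of Gabrielov
and Khovanskii \cite{GK}.

We prove all three cases at once (Theorem~\ref{thm:main}), using none
of these tools. The entire proof is contained in
Sections~\ref{sec:tools} and~\ref{sec:proof}. One point in the
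statement needs care: the algebraic pieces contained in the given germ
must be understood as \emph{branches} of algebraic varieties.
Example~\ref{ex:node} shows that the theorem is false otherwise.

\subsection{Main ideas}

As in \cite{BCN}, we argue by induction on the dimension of an
algebraic variety $W$ containing the curves. Let $F$ be one equation
of our germ which does not vanish on a given branch of $W$. We do not
study the intersection $W\cap\{F=0\}$. Instead we deform each
polynomial curve inside $W$, and bound the order of $F$ on the
deformation. This takes only a multiplicity estimate along a single
trajectory of a vector field, which follows in a few lines from
B\'ezout's theorem. The bound says that multiplication by $F$ has a
small kernel on a finite-dimensional space of jets. It therefore has a
small cokernel, and some polynomial of low degree agrees to high order
with a multiple of $F$. That polynomial vanishes on all the curves.

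Several ingredients have precedents. Lemma~\ref{lem:mult} is
classical: its proof follows the method of Brownawell and Masser
\cite{BM}, and sharper bounds are known \cite{Gab99}. Replacing
determinants by an auxiliary polynomial is standard in transcendence
theory, and was done for point counting by Wilkie \cite{Wil}. Working
with one Noetherian function on an algebraic variety is a feature of
Binyamini's archimedean work \cite{Bin}. Controlling all linear
combinations of some functions by one minor of their matrix of
derivatives is a Wronskian argument, used for instance by Comte and
Yomdin \cite{CY}.

\section{Finiteness}
\label{sec:finiteness}

Put $L=\Kf$ and $\cO_L=\C[[t]]$. A \emph{restricted analytic function}
on $L^m$ is given on $\cO_L^m$ by a power series over $\cO_L$ whose
coefficients tend to zero, and is zero elsewhere. A set $X\subset L^n$
is \emph{subanalytic} if it is definable in the valued field $L$
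expanded by these functions. Let $X^\alg$ be the union of the
semi-algebraic subsets of $X$ having local dimension $1$ at each of
their points. Let $X^\trans(r)$ be the set of points of
$X\setminus X^\alg$ whose coordinates are polynomials in $t$ of degree
less than $r$.

\begin{Thm}[{\cite[Theorem~1]{BCN}}]\label{thm:finite}
  If $X\subset L^n$ is subanalytic then $X^\trans(r)$ is finite for
  every $r$.
\end{Thm}

Like \cite{BCN} we start from quantifier elimination, but we need it
only at a generic point. A \emph{term} is a function built from
coordinates and constants using the ring operations, inversion (with
$0^{-1}=0$) and restricted analytic functions. Write $\ac y$ for the
leading coefficient of $y\in L$, with $\ac 0=0$. The following is
\cite[Theorem~4.2]{CLR} (see also \cite{vdD}), combined with
Chevalley's theorem for the residue field.

\begin{Fact}\label{fact:qe}
  For subanalytic $X\subset L^n$ there are terms
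  $\tau_1,\dots,\tau_m$ and finitely many complex polynomials $P_j$
  such that membership of $x$ in $X$ is determined by the values
  $\ord\tau_i(x)\in\Z\cup\{\infty\}$ and by which of the $P_j$ vanish
  at $(\ac\tau_i(x))_i$.
\end{Fact}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
  Define $\sigma:L^{nr}\to L^n$ by
  $\sigma(a)=(\sum_{j=0}^{r-1}a_{ij}t^j)_i$, and use it to identify
  $X^\trans(r)$ with a subset of $\C^{nr}$. Suppose this set is
  infinite. Let $U$ be a smooth affine dense open subset of a
  positive-dimensional component of its Zariski closure, and let
  $A=\C[U]$. We will shrink $U$ finitely many times. A point
  $a\in U(\cO_L)$ is a $\C$-homomorphism $A\to\cO_L$, and extends to a
  $t$-adically continuous $L$-homomorphism $A(\!(t)\!)\to L$, written
  $h\mapsto h(a)$. By shrinking $U$ we can make the leading
  coefficient of a given nonzero $h$ a unit. Then $h$ is invertible
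  and $\ord h(a)=\ord h$ for all $a$.

  For each term $\tau$ there is, after shrinking, an
  $h\in A(\!(t)\!)$ with $\tau(\sigma(a))=h(a)$ on $U(\cO_L)$. This
  follows by induction on $\tau$. The ring operations are clear, and
  inversion was just discussed. A restricted analytic function of
  $h_1,\dots,h_m$, each zero or with unit leading coefficient, is zero
  if some $\ord h_i<0$, and otherwise its series converges in
  $A[[t]]$.

  Apply this to the $\tau_i$ of Fact~\ref{fact:qe}, and let
  $\lambda_i\in A$ be the leading coefficients of the resulting series
  (zero for the zero series). Shrink $U$ until each $\lambda_i$ and
  each $P_j(\lambda_1,\dots,\lambda_m)$ is zero or a unit. Then
  $\sigma(U(\cO_L))$ is either contained in $X$ or disjoint from it.
  By density $U$ contains a point $a\in X^\trans(r)$, so the first
  case holds.

  Take a smooth irreducible affine curve $C\subset U$, locally closed
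  and passing through $a$. The set $\sigma(C(\cO_L))\subset X$ is
  semi-algebraic and lies in an algebraic curve. Since $\sigma$ is
  injective on $C(\C)$, one of its coordinates is nonconstant on $C$.
  This coordinate sends every nonempty open subset of the
  one-dimensional manifold $C(\cO_L)$ to a set with nonempty interior
  in $L$. So $\sigma(C(\cO_L))$ has local dimension $1$ everywhere,
  and $\sigma(a)\in X^\alg$, a contradiction.
\end{proof}

\section{The Wilkie type theorem for Pfaffian and Noetherian varieties}
\label{sec:statement}

Let $K=\Kc$, let $\Omega=(\C^n_x\times\C_t,0)$, and let
$\cO=\C\{x,t\}$ be the ring of holomorphic germs on $\Omega$. For a
germ in any number of variables, $\ord$ denotes its order of vanishing
at the origin.

\begin{Def}
  A \emph{Noetherian chain} of order $\ell$ and degree $\alpha$ is a
  tuple $\phi\in\cO^\ell$ all of whose first partial derivatives are
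  complex polynomials of degree at most $\alpha$ in $(x,t,\phi)$. A
  \emph{Noetherian function of degree $d$} over $\C$ (resp.\ over
  $\C\{t\}$) is a linear combination, with coefficients in $\C$
  (resp.\ in $\C\{t\}$), of monomials of degree at most $d$ in
  $(x,t,\phi)$.

  A \emph{Noetherian variety over $K$ of complexity $\beta$} is a germ
  $X\subset\Omega$ obtained from the common zero set of Noetherian
  functions of degree $\beta$ over $\C\{t\}$ by discarding the
  components that lie in $\{t=0\}$.
\end{Def}

The chains in \cite{BCN} are those independent of $t$, and the
Pfaffian ones satisfy an additional triangularity condition.
Coefficients in $K$ can be moved into $\C\{t\}$ by multiplying by a
power of $t$. Thus the definition includes both the Pfaffian varieties
over $K$ of complexity $\beta$ and the Noetherian varieties over
$\C(t)$ of $t$-complexity $\beta$ of \cite{BCN}. We fix a chain, and
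write $\poly(\cdot)$ for a quantity bounded by a polynomial that
depends only on $n,\ell,\alpha$.

A \emph{polynomial curve of degree less than $r$}, where $r\ge1$, is a
map
\[
  p(t)=(p_1(t),\dots,p_n(t),t),\qquad p_i\in t\C[t],\quad\deg p_i<r.
\]
We write $Y(r)$ for the set of such curves lying in a germ or variety
$Y$. A \emph{branch} of an algebraic variety $W\subset\C^{n+1}$ is an
irreducible component of its analytic germ at the origin.

\begin{Thm}\label{thm:main}
  Let $X\subset\Omega$ be a Noetherian variety over $\Kc$ of
  complexity $\beta$, and let $r\ge1$. There are $\poly(\beta,r)$
  pairs $(W_\eta,B_\eta)$, where $W_\eta\subset\C^{n+1}$ is an
  irreducible algebraic variety of degree $\poly(\beta,r)$ and
  $B_\eta$ is a branch of $W_\eta$, such that
  \[
    B_\eta\subset X\qquad\text{and}\qquad X(r)=\bigcup_\eta B_\eta(r).
  \]
  Moreover each $p\in X(r)$ lies on some $B_\eta$ without lying in the
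  singular locus of $W_\eta$.
\end{Thm}

We may assume each $B_\eta(r)$ is nonempty. Then $t$ is nonconstant on
$W_\eta$, and the generic fiber of $t$ is an irreducible variety over
$\C(t)$ of dimension $\dim W_\eta-1$ and degree at most $\deg W_\eta$.
If this dimension is positive then $B_\eta$ belongs to the algebraic
part of $X$. If it is zero then $B_\eta$ is a single curve. Hence
\[
  \#X^\trans(r)=\poly(\beta,r).
\]

In \cite[Theorems~3 and~4]{BCN} the inclusion is written as an
inclusion of germs $W_\eta\subset X$. This has to be read as referring
to a branch, in line with the definition of algebraic sets in
\cite{BK}. One cannot require all the branches to lie in $X$.

\begin{Ex}\label{ex:node}
  The function $\phi=(1+x)^{-1/2}$ satisfies $\phi'=-\phi^3/2$, so
  $X=\{y\phi(x)=x\}\subset(\C^2\times\C_t,0)$ is Pfaffian. For every
  $c\in\C$ it contains the curve $(s^2-1,s^3-s,t)$ with $s=1+ct$. If
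  finitely many varieties over $\C(t)$ cover $X(4)$, one of them
  contains infinitely many points of the irreducible cubic
  $y^2=x^2(1+x)$, and hence the whole cubic. Its germ then contains
  the branch $y\phi(x)=-x$, which is not in $X$.
\end{Ex}

\section{Multiplicities and interpolation}
\label{sec:tools}

We use B\'ezout's theorem in two standard forms (see
\cite[\S8.4, \S12.3]{Ful}). If a polynomial $Q$ does not vanish on an
irreducible variety $W$, the degrees of the components of
$W\cap\{Q=0\}$ sum to at most $\deg W\cdot\deg Q$. If an ideal $I$ is
generated by polynomials of degree at most $e$ on $\C^N$, and $R$ is
the local ring of $\C^N$ along an irreducible component of the zero
set of $I$, then $R/IR$ has length at most $e^N$. Recall also that
linear projections do not increase degree, and that an irreducible $W$
has at most $\deg W$ branches, all of dimension $\dim W$.

\subsection{Multiplicities along a trajectory}

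\begin{Lem}\label{lem:mult}
  There is a bound $\mu(d)=\poly(d)$ with the following property. Let
  $g$ be Noetherian of degree $d$ over $\C$, let $\xi$ be a polynomial
  vector field of degree at most $d$ on $\C^{n+1}$, and let $q$ be a
  point in the domain of $\phi$. If $\xi^jg(q)=0$ for
  $0\le j\le\mu(d)$, then $\xi^jg(q)=0$ for all $j$.
\end{Lem}
\begin{proof}
  Put $N=n+1+\ell$ and $e=d+\alpha$, and write $g=P(x,t,\phi)$. By the
  chain rule there is a polynomial vector field $\zeta$ on $\C^N$, of
  degree at most $e$, with $\xi^jg=(\zeta^jP)(x,t,\phi)$ for all $j$.
  Let $Z_j\subset\C^N$ be the zero set of
  $I_j=(P,\zeta P,\dots,\zeta^jP)$, and let $Z=\bigcap_jZ_j$. It is
  enough to show that $Z_j=Z$ for some $j=\poly(d)$.

  Let $V\not\subset Z$ be a component of $Z_j$, and $R$ the local ring
  of $\C^N$ along $V$. The length of $R/I_jR$ is at most
  $\lambda=((j+1)e)^N$, so $I_iR=I_{i+1}R$ for some $i\le j+\lambda$.
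  This ideal is stable under $\zeta$, so it contains every $\zeta^mP$.
  One of these is a unit of $R$, because $V\not\subset Z$. Hence
  $I_iR=R$ and $V\not\subset Z_{j+\lambda}$. Thus replacing $j$ by
  $j+((j+1)e)^N$ lowers the dimension of $Z_j\setminus Z$ whenever
  this set is nonempty. Starting from $j=0$, it is empty after $N+1$
  steps.
\end{proof}

Taking $q=0$ and $\xi=\partial_t+\sum_ip_i'(t)\partial_{x_i}$ gives
the following.

\begin{Cor}\label{cor:curve}
  If $g$ is Noetherian of degree $d$ over $\C$ and $p$ is a polynomial
  curve of degree less than $r$, then either $g\circ p=0$ or
  $\ord(g\circ p)\le\mu(d+r)$.
\end{Cor}

\subsection{Polynomial interpolation}

The next lemma involves no differential equations.

\begin{Lem}\label{lem:interp}
  Let $W\subset\C^{n+1}$ be an algebraic variety through the origin,
  let $S\subset W(r)$, and let $F\in\cO$ vanish on every curve in $S$.
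  Let $M\ge1$ be an integer, and suppose that for each $p\in S$ there
  is a holomorphic germ $\Phi_p:(\C_t\times\C^k_u,0)\to(W,0)$ with
  \[
    \Phi_p(t,0)=p(t),\qquad\ord(F\circ\Phi_p)\le M.
  \]
  Then some $Q\in\C[x,t]$ of degree at most $d=2M(r+1)^{n+1}$ vanishes
  on every curve in $S$ but not on $W$.
\end{Lem}
\begin{proof}
  Let $H(\nu)$ be the dimension of the space of restrictions to $W$ of
  polynomials of degree at most $\nu$. It equals the number of
  monomials of degree at most $\nu$ outside the initial ideal of $W$,
  for a graded monomial order. Dividing all exponents by $r+1$ and
  rounding down maps the monomials counted by $H((r+1)d)$ to those
  counted by $H(d)$, with fibers of size at most $(r+1)^{n+1}$. Hence
  \begin{equation}\label{eq:growth}
    H((r+1)d)\le(r+1)^{n+1}H(d).
  \end{equation}

  Consider the ideals
  \[
    \fa_\nu=\{g\in\cO:\ord(g\circ\Phi_p)\ge\nu\text{ for all }p\in S\},
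  \]
  and put $h(\nu)=\dim_\C\cO/\fa_\nu$. We have $h(\nu)\le H(\nu)$,
  since $\fa_\nu$ contains the ideal of $W$ and all germs of order at
  least $\nu$. Orders add under multiplication, so $Fg\in\fa_{\nu+M}$
  implies $g\in\fa_\nu$. The multiples of $F$ therefore form a
  subspace of dimension at least $h(\nu)$ in $\cO/\fa_{\nu+M}$, and
  \begin{equation}\label{eq:coker}
    \dim_\C\cO/(F\cO+\fa_{\nu+M})\le h(\nu+M)-h(\nu).
  \end{equation}

  Let $\nu\ge rd$. If a polynomial $Q$ of degree at most $d$ lies in
  $F\cO+\fa_{\nu+M}$, then for $p\in S$ the polynomial $Q\circ p$ has
  degree at most $rd$ and order greater than $rd$, so it is zero. If
  the lemma fails, every such $Q$ vanishes on $W$, and
  \eqref{eq:coker} gives $H(d)\le h(\nu+M)-h(\nu)$. Summing over
  $\nu=rd+iM$ with $0\le i<d/M$, we get
  \[
    2(r+1)^{n+1}H(d)\le h((r+1)d)\le H((r+1)d),
  \]
  which contradicts \eqref{eq:growth}.
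\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Deforming a curve inside an algebraic variety}
\label{sec:deform}

Let $W\subset\C^{n+1}$ be irreducible of dimension $k+1$ and degree
$D$, with $W(r)\ne\emptyset$. Then $t$ is nonconstant on $W$. Split
the coordinates as $x=(z,w)$ so that $t,z_1,\dots,z_k$ is a
transcendence basis of $\C(W)$. Each $w_j$ satisfies on $W$ an
irreducible polynomial equation $R_j(t,z,w_j)=0$ of degree at most
$D$. Put
\[
  \Delta=\prod_j\partial_{w_j}R_j,\qquad
  \xi_i=\Delta\cdot\Big(\partial_{z_i}
   -\sum_j\frac{\partial_{z_i}R_j}{\partial_{w_j}R_j}\,\partial_{w_j}\Big),
  \qquad \xi_u=\sum_{i=1}^ku_i\xi_i\quad(u\in\C^k).
\]
These are polynomial, of degree at most $nD$, and $\Delta$ does not
vanish identically on $W$. Where $\Delta\ne0$ the equations $R_j=0$
define a manifold of dimension $k+1$. So near any of its points with
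$\Delta\ne0$, the variety $W$ coincides with this manifold and is
smooth. The field $\xi_u$ annihilates $t$ and all the $R_j$. It
therefore preserves the ideal of $W$, and its flow preserves $W$.

For $p\in W(r)$ let $\Phi_p(t,u)$ be the image of $p(t)$ under the
time-one flow of $\xi_u$. This is a holomorphic germ
$(\C\times\C^k,0)\to(W,0)$ with $\Phi_p(t,0)=p(t)$, and
\begin{equation}\label{eq:taylor}
  g\circ\Phi_p(t,u)=\sum_{j\ge0}\frac1{j!}(\xi_u^jg)(p(t)),
  \qquad g\in\cO,
\end{equation}
where the $j$-th term is homogeneous of degree $j$ in $u$.

\begin{Lem}\label{lem:dominant}
  Let $B$ be a branch of $W$, and let $p\in B(r)$ satisfy
  $\Delta\circ p\ne0$. If $g\in\cO$ and $g\circ\Phi_p=0$, then $g$
  vanishes on $B$.
\end{Lem}
\begin{proof}
  For small $t_0\ne0$ the variety $W$ is smooth at $p(t_0)$, so it
  coincides with $B$ near this point. The $(t,z)$-components of
  $\Phi_p$ have Jacobian $\Delta(p(t_0))^k\ne0$ at $(t_0,0)$. Thus $g$
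  vanishes on nonempty open subsets of $B$ arbitrarily close to the
  origin, and $B$ is irreducible.
\end{proof}

\subsection{The induction}

Let $X$ be as in Theorem~\ref{thm:main} and $W$ as in
Section~\ref{sec:deform}.

\begin{Prop}\label{prop:step}
  For each branch $B\not\subset X$ of $W$ there is a polynomial
  $Q_B\in\C[x,t]$ of degree $\poly(\beta,r,D)$ which does not vanish
  on $W$ and vanishes on every curve in
  \[
    S=\{p\in(X\cap B)(r):\Delta\circ p\ne0\}.
  \]
\end{Prop}
\begin{proof}
  Since $B$ lies neither in $X$ nor in $\{t=0\}$, one of the equations
  $f$ of $X$ does not vanish on $B$. The field of meromorphic germs on
  $B$ contains $K$. Among the monomials of degree at most $\beta$ in
  $(x,t,\phi)$, choose a maximal family $m_1,\dots,m_s$ whose
  restrictions to $B$ are linearly independent over $K$. Then
  $s=\poly(\beta)$, and $f=\sum b_im_i$ on $B$ with $b_i\in K$ not all
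  zero. Renumber so that $b_1$ has the least order, and set
  \[
    F=m_1+c_2m_2+\dots+c_sm_s\in\cO,\qquad c_i=b_i/b_1\in\C\{t\}.
  \]
  Since $f=b_1F$ on $B$, the germ $F$ vanishes on every curve in $S$.
  By Lemma~\ref{lem:interp} it suffices to prove that
  $\ord(F\circ\Phi_p)=\poly(\beta,r,D)$ for each $p\in S$.

  Fix $p\in S$ and put $\mu_1=\mu(\beta+nD)$. Since $\xi_ut=0$, the
  maps
  \begin{equation}\label{eq:functionals}
    \cO\to\C\{t\},\quad g\mapsto(\xi_u^jg)\circ p
    \qquad(u\in\C^k,\ 0\le j\le\mu_1)
  \end{equation}
  are $\C\{t\}$-linear. Suppose that they all annihilate
  $g=\sum a_im_i$, where $a_i\in\C\{t\}$. For each small $t_0$ and
  each $u$, apply Lemma~\ref{lem:mult} to the function
  $\sum a_i(t_0)m_i$, the field $\xi_u$ and the point $p(t_0)$. It
  shows that $(\xi_u^jg)(p(t_0))=0$ for all $j$. By \eqref{eq:taylor}
  and Lemma~\ref{lem:dominant}, $g$ vanishes on $B$, so all the $a_i$
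  are zero.

  It follows that among the maps \eqref{eq:functionals} there are
  $T_1,\dots,T_s$ with
  \[
    \delta=\det(T_im_j)_{i,j=1}^s\ne0.
  \]
  Now $\delta=G\circ p$, where $G$ is Noetherian \emph{over $\C$} of
  degree $s(\beta+\mu_1(nD+\alpha))$. Corollary~\ref{cor:curve} gives
  $\ord\delta=\poly(\beta,r,D)$. Replacing $m_1$ by $F$ is a column
  operation and does not change $\delta$. All the entries lie in
  $\C\{t\}$, so expanding along the first column shows that
  $\ord T_iF\le\ord\delta$ for some $i$. By \eqref{eq:taylor},
  \[
    \ord(F\circ\Phi_p)\le\mu_1+\ord\delta=\poly(\beta,r,D).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $W$ as above put $Q_W=\Delta\prod_BQ_B$, the product being taken
  over the branches $B\not\subset X$ of $W$. There are at most $D$ of
  them. So $Q_W$ has degree $\poly(\beta,r,D)$, and it does not vanish
  on the irreducible variety $W$.

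  Let $\cW_n=\{\C^{n+1}\}$. Given $\cW_k$, let $\cW_{k-1}$ consist of
  the irreducible components $W'$ of the sets $W\cap\{Q_W=0\}$,
  $W\in\cW_k$, for which $W'(r)\ne\emptyset$. The members of $\cW_k$
  have dimension $k+1$, so $\cW_{-1}$ is empty. By B\'ezout's theorem,
  applied $n$ times, the degrees of the members of
  $\cW_n,\dots,\cW_0$ sum to $\poly(\beta,r)$. Take as $(W_\eta,B_\eta)$
  all pairs consisting of one of these varieties and a branch of it
  contained in $X$. There are $\poly(\beta,r)$ such pairs.

  Given $p\in X(r)$, choose the least $k$ such that $p$ lies in some
  $W\in\cW_k$, and a branch $B$ of $W$ containing $p$. By minimality
  $Q_W\circ p\ne0$. In particular $\Delta\circ p\ne0$, so $p$ is not
  in the singular locus of $W$. Finally $B\subset X$, since otherwise
  Proposition~\ref{prop:step} would give $Q_B\circ p=0$.
\end{proof}

\subsection{A final remark}

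All the polynomial bounds above are effective. We have not tried to
keep their exponents small, and in the Pfaffian case the estimate of
\cite{Gab95} leads to better ones. The coefficients $c_i(t)$ may be
arbitrary power series because they do not occur in the determinant
$\delta$. This is how the argument bypasses the conjecture of
\cite{GK}, about which we make no claim.

\begin{thebibliography}{99}

\bibitem{Bin} G.~Binyamini, \emph{Density of algebraic points on
  Noetherian varieties}, Geom. Funct. Anal. \textbf{29} (2019).

\bibitem{BCN} G.~Binyamini, R.~Cluckers and D.~Novikov, \emph{Point
  counting and Wilkie's conjecture for non-archimedean Pfaffian and
  Noetherian functions}, Duke Math. J. \textbf{171} (2022). Statements
  are cited from arXiv:2009.05480.

\bibitem{BK} G.~Binyamini and F.~Kato, \emph{Rational points of
  rigid-analytic sets: a Pila--Wilkie type theorem}, Algebra Number
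  Theory \textbf{19} (2025).

\bibitem{BN15} G.~Binyamini and D.~Novikov, \emph{Multiplicities of
  Noetherian deformations}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem{BN17} G.~Binyamini and D.~Novikov, \emph{Wilkie's conjecture
  for restricted elementary functions}, Ann. of Math. \textbf{186}
  (2017).

\bibitem{BNZ} G.~Binyamini, D.~Novikov and B.~Zak, \emph{Wilkie's
  conjecture for Pfaffian structures}, Ann. of Math. \textbf{199}
  (2024).

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral
  points on arcs and ovals}, Duke Math. J. \textbf{59} (1989).

\bibitem{BM} W.~D.~Brownawell and D.~W.~Masser, \emph{Multiplicity
  estimates for analytic functions II}, Duke Math. J. \textbf{47}
  (1980).

\bibitem{CCL} R.~Cluckers, G.~Comte and F.~Loeser,
  \emph{Non-archimedean Yomdin--Gromov parametrizations and points of
  bounded height}, Forum Math. Pi \textbf{3} (2015).

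\bibitem{CFL} R.~Cluckers, A.~Forey and F.~Loeser, \emph{Uniform
  Yomdin--Gromov parametrizations and points of bounded height in
  valued fields}, Algebra Number Theory \textbf{14} (2020).

\bibitem{CLR} R.~Cluckers, L.~Lipshitz and Z.~Robinson, \emph{Analytic
  cell decomposition and analytic motivic integration}, Ann. Sci.
  \'Ecole Norm. Sup. \textbf{39} (2006).

\bibitem{CY} G.~Comte and Y.~Yomdin, \emph{Zeroes and rational points
  of analytic functions}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem{vdD} L.~van den Dries, \emph{Analytic Ax--Kochen--Ersov
  theorems}, Contemp. Math. \textbf{131}, Part~3, Amer. Math. Soc.,
  1992.

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, second edition,
  Springer, 1998.

\bibitem{Gab95} A.~Gabrielov, \emph{Multiplicities of Pfaffian
  intersections, and the \L ojasiewicz inequality}, Selecta Math.
  \textbf{1} (1995).

\bibitem{Gab99} A.~Gabrielov, \emph{Multiplicity of a zero of an
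  analytic function on a trajectory of a vector field}, The
  Arnoldfest, Fields Inst. Commun. \textbf{24}, Amer. Math. Soc., 1999.

\bibitem{GK} A.~Gabrielov and A.~Khovanskii, \emph{Multiplicity of a
  Noetherian intersection}, Amer. Math. Soc. Transl. Ser.~2
  \textbf{186} (1998).

\bibitem{PW} J.~Pila and A.~J.~Wilkie, \emph{The rational points of a
  definable set}, Duke Math. J. \textbf{133} (2006).

\bibitem{Wil} A.~J.~Wilkie, \emph{Rational points on definable sets},
  O-minimality and Diophantine geometry, London Math. Soc. Lecture
  Note Ser. \textbf{421}, Cambridge Univ. Press, 2015.

\end{thebibliography}

\end{document}
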